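\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathscr D}
\newcommand{\W}{\mathscr W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\lc}{\lesssim}
\newcommand{\gc}{\gtrsim}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\LIM}{LIM}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
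\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Conditional wavelet bases]{Conditional wavelet bases in Sobolev spaces: thresholding, enumerations and multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Haar system, and arbitrary tensor product systems of bounded compactly supported wavelets, in those spaces $F^s_{p,q}(\R^d)$, $1<p,q<\infty$, where they form a conditional basis. We prove that they are almost greedy, so that thresholding converges at the rate of best $n$-term approximation. For the Haar system this answers a question of Temlyakov. We show that an enumeration is a Schauder basis if and only if it satisfies a Carleson condition, which depends neither on the wavelet nor on the space. We also characterize all Haar multipliers on the line, solving a problem of Seeger and Ullrich, and all Haar multipliers of the limiting Besov spaces $B^{d/p-d}_{p,p}(\R^d)$.
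\end{abstract}

\maketitle

\section{Introduction}

This paper is about wavelet expansions in Sobolev and Triebel--Lizorkin spaces where they make sense but do not converge unconditionally. For the Haar system these spaces have been identified. Let $1<p,q<\infty$. Certain `admissible' enumerations of the Haar system are Schauder bases of $F^s_{p,q}$ when $-1/p'<s<1/p$ \cite{gsu}, while unconditionality holds exactly when also $-1/q'<s<1/q$ \cite{triebel-bases,su}. The limiting cases are treated in \cite{gsu-besov,gsu-tl}, and the failure of unconditionality for spline wavelets in \cite{sr}.

Much less is known about how a conditional expansion may be summed. Does thresholding converge? Which enumerations give a basis? Which multipliers are bounded? For the Haar system on $\R$, the first and third questions are posed by Seeger and Ullrich in \cite[\S7.2]{sudet}, where the first is credited to Temlyakov. We answer all three, the first two for general wavelets and in all dimensions.

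We begin with notation. Let $\psi^{(0)}=\varphi$, $\psi^{(1)}=\psi$ and $\tilde\psi^{(0)}=\tilde\varphi$, $\tilde\psi^{(1)}=\tilde\psi$ be the scaling functions and wavelets of a biorthogonal multiresolution analysis with finite filters \cite{cdf}. We assume that these four functions are real, bounded and compactly supported. The Haar and Daubechies systems are examples. Let $\D_k$ be the family of cubes $I=2^{-k}(\nu+[0,1)^d)$, $\nu\in\Z^d$, of {\it level} $k$ and side length $\ell(I)=2^{-k}$, and let $\D=\bigcup_{k\ge0}\D_k$. The index set $\Lambda$ consists of the pairs $\la=(I,\epsilon)\in\D\times\{0,1\}^d$, with $\epsilon=0$ allowed only at level $0$. We say that $\la$ is {\it attached} to $I$, and put
\[
\psi_\la(x)=\prod_{i=1}^d\psi^{(\epsilon_i)}(2^kx_i-\nu_i),\qquad c_\la(f)=\frac1{|I|}\int f\tilde\psi_\la ,
\]
where $\tilde\psi_\la$ is defined like $\psi_\la$. After normalization, $\W=\{\psi_\la\}$ and $\{\tilde\psi_\la\}$ are dual Riesz bases of $L^2(\R^d)$. For $m:\Lambda\to\C$ and $A\subset\Lambda$ let
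\[
T_mf=\sum_\la m_\la c_\la(f)\psi_\la,\qquad P_A=T_{\one_A}.
\]
We write $\|T_m\|$ for the norm of $T_m$ on the span of $\W$ in $F^s_{p,q}(\R^d)$.

The parameter ranges are determined by the regularity exponents
\[
\sigma(t)=\sup\{s:\varphi\in B^s_{t,\infty}(\R)\},\qquad 1\le t<\infty,
\]
and their analogues $\tilde\sigma(t)$ for $\tilde\varphi$. These are positive, nonincreasing in $t$ and concave in $1/t$. For the Haar system both equal $1/t$.

\begin{proposition}\label{ranges}
Let $1<p,q<\infty$. If some enumeration of $\W$ is a Schauder basis of $F^s_{p,q}$, then $-\tilde\sigma(p')<s<\sigma(p)$. For such $s$ the span of $\W$ is dense and the $c_\la$ are continuous. If moreover $-\tilde\sigma(q')<s<\sigma(q)$, then $\W$ is an unconditional basis.
\end{proposition}

Our subject is the remaining {\it conditional range}, in which $1<p,q<\infty$ and one of the following holds:
\begin{gather}
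\sigma(q)\le s<\sigma(p),\label{upper}\\
-\tilde\sigma(p')<s\le-\tilde\sigma(q').\label{lower}
\end{gather}
For $q=2$ these are Sobolev spaces. In the Haar case \eqref{upper} then reads $1/2\le s<1/p$. For the Daubechies wavelet with two vanishing moments it includes $W^1_p$ for $1<p<2$; cf.\ \cite{vi}.

\subsection*{\it Thresholding}
For $\la$ attached to $I$ let $x_\la(f)=\ell(I)^{-s}|I|^{1/p}c_\la(f)$. A finite set $A$ is {\it greedy} for $f$ if $|x_\la(f)|\ge|x_\mu(f)|$ whenever $\la\in A$ and $\mu\notin A$. Let $e_n(f)$ be the distance in $F^s_{p,q}$ from $f$ to the set of all linear combinations of $n$ wavelets, with $e_0(f)=\|f\|_{F^s_{p,q}}$.

\begin{theorem}\label{greedy}
In the conditional range there is a constant $C$ such that
\[
\|f-P_Af\|_{F^s_{p,q}}\le C\,e_n(f)
\]
for all $f\in F^s_{p,q}(\R^d)$, all $n\ge0$ and all greedy sets $A$ for $f$ with $\#A\ge2n$. Moreover, any sum of $n$ distinct functions $\ell(I)^s|I|^{-1/p}\psi_\la$ has norm comparable to $n^{1/p}$.
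\end{theorem}

Thus the normalized system is quasi-greedy and democratic, that is, {\it almost greedy}; see \cite{kt,dkkt}. An earlier conditional example of this kind is the Haar system in $BV(\R^2)$, treated by Cohen, DeVore, Petrushev and Xu \cite{cdpx}.

\subsection*{\it Enumerations}
The {\it Carleson constant} of $y:\D\to[0,\infty)$ is
\[
[y]=\sup_{Q\in\D}\frac1{|Q|}\sum_{I\subset Q}y_I|I|.
\]
For $\cF\subset\D$ we put $[\cF]=[\one_\cF]$.

\begin{definition}
The {\it boundary} $\partial A$ of $A\subset\Lambda$ is the family of all $I\in\D$ such that, among the indices attached to $I$ or to its children, some belong to $A$ and some do not.
\end{definition}

\begin{theorem}\label{enum}
Let $(s,p,q)$ be in the conditional range.

(a) $P_A$ is bounded on $F^s_{p,q}(\R^d)$ if and only if $[\partial A]<\infty$.

(b) An enumeration $\{\psi_{\la_n}\}_{n\ge1}$ of $\W$ is a Schauder basis of $F^s_{p,q}(\R^d)$ if and only if
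\begin{equation}\label{carl}
\sup_n\,\big[\partial\{\la_1,\dots,\la_n\}\big]<\infty .
\end{equation}
\end{theorem}

Note that \eqref{carl} involves neither the wavelet nor $s,p,q$.

\begin{remark}
Suppose that each index attached to a cube $I$ is listed after those attached to the cubes $J\supset I$ with $\ell(J)\ge2^b\ell(I)$, for a fixed $b\ge1$. Then \eqref{carl} holds. Indeed, for an initial segment $A$ consider the maximal cubes which contain no cube carrying an index of $A$. They are disjoint, and each $I\in\partial A$ contains one of side length at least $2^{-b-1}\ell(I)$. This covers the admissible enumerations of \cite{gsu,gsu-besov}, and also arbitrary adaptive refinement along trees. On the other hand, the set of all indices of even level has $[\partial A]=\infty$, so $\W$ is not unconditional in the conditional range.
\end{remark}

\subsection*{\it Multipliers}
The adjoint of $T_m$ is the multiplier $m$ for the dual system on $F^{-s}_{p',q'}$. Passing to the adjoint interchanges \eqref{upper} and \eqref{lower}, so it is enough to state the results for \eqref{upper}. In that case $p<q$, and there is a unique $r\in(p,q]$ with $\sigma(r)=s$. We put
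\begin{equation}\label{gamma}
\gamma=\frac1r-\frac1q\ge0 .
\end{equation}
For the Haar system $\gamma=s-1/q$.

Consider first the Haar system on $\R$. For $x\in\R$ and $l\ge1$ let $\om_{x,l}$ be the largest value of $|m_\la-m_\mu|$, where $\la,\mu$ have level $l-1$ or $l$ and both $\psi_\la$ and $\psi_\mu$ jump at $x$. If there are no such indices we put $\om_{x,l}=0$. Observe that $\om_{x,l}=0$ unless $x\in2^{-l}\Z$. For $Q=[x,x+2^{-k})\in\D$ let
\[
\Gamma_Q(m)=\max_{0\le j\le k}\Big(\sum_{i=j}^k2^{i\gamma q}\Big)^{1/q}\Big(\sum_{l=1}^j(2^{-l\gamma}\om_{x,l})^{q'}\Big)^{1/q'}.
\]

\begin{theorem}\label{haar}
Let $1<p<q<\infty$ and $1/q\le s<1/p$. A Haar multiplier $T_m$ is bounded on $F^s_{p,q}(\R)$ if and only if $m$ is bounded and there is $\tau>0$ such that
\[
\big[\{Q\in\D:\Gamma_Q(m)>\tau\}\big]<\infty .
\]
\end{theorem}

For general wavelets we have the following bounds, which imply Theorem \ref{enum}. Let $\om_I=\om_I(m)$ be the largest value of $|m_\la-m_\mu|$ for indices attached to cubes in $3I$ of side length $\ell(I)$ or $\ell(I)/2$. Put
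\[
K_m(\tau)=\big[\{I\in\D:\om_I(m)>\tau\}\big].
\]

\begin{theorem}\label{mult}
Assume \eqref{upper}, and let $m$ be bounded.

(a) If $\gamma>0$, then
\[
\sup_{\tau>0}\tau K_m(\tau)^\gamma\lc\|T_m\|\lc\|m\|_\infty+\int_0^\infty K_m(\tau)^\gamma\,d\tau .
\]

(b) If $\gamma=0$, then
\[
\sup_{\tau>0}\tau\log^{1/q}(1+K_m(\tau))\lc\|T_m\|\lc\|m\|_\infty+\int_0^\infty\log(1+K_m(\tau))\,d\tau .
\]

(c) If $\gamma>0$ and $m_\la=\mu_j$ for all $\la$ of level $j$, then
\[
\|T_m\|\approx\sup_j|\mu_j|+\Big(\sum_{j\ge0}|\mu_{j+1}-\mu_j|^{1/\gamma}\Big)^\gamma .
\]
\end{theorem}

\begin{remark}
(i) For $\gamma>0$ and $A\ne\emptyset$ we obtain $\|P_A\|\approx(1+[\partial A])^\gamma$; see \S\ref{S:enum}. In \cite{su} the {\it largest} norm of a Haar projection on $\R$ with $n$ prescribed levels was shown to be $\approx n^\gamma$. The endpoint results of \cite{su} also show that neither power of the logarithm in (b) can be improved.

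(ii) The closest earlier result on multipliers is in \cite{gsu-mult}. It concerns Haar multipliers on $\R$ which depend only on the level, and gives boundedness if $(\mu_j)$ has finite $u$-variation for some $u$ with $1/u>\gamma$. The condition in (c) reaches $1/u=\gamma$ and involves only consecutive differences.
\end{remark}

\subsection*{\it Limiting Besov spaces}
Let $\frac d{d+1}<p\le1$. Garrig\'os, Seeger and Ullrich \cite{gsu-besov} proved that the Haar system is a conditional basis of $B^{d/p-d}_{p,p}(\R^d)$ in every `strongly admissible' enumeration, and that no other Besov space has this property. Here too we can describe all multipliers, but the answer is different.

A {\it ladder} is a sequence of pairs $(I_l,I_l')$, $j\le l\le k$, of distinct cubes in $\D_l$ with a common face, such that $I_{l+1}\subset I_l$ and $I'_{l+1}\subset I'_l$. For $j\le l<k$ let $v_l(m)$ be the largest value of $|m_\la-m_\mu|$ for indices attached to $I_l,I'_l,I_{l+1},I'_{l+1}$.

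\begin{theorem}\label{besov}
For the Haar system and $\frac d{d+1}<p\le1$,
\[
\|T_m\|_{B^{d/p-d}_{p,p}\to B^{d/p-d}_{p,p}}\approx\|m\|_\infty+\sup_{\rm ladders}\Big(\sum_lv_l(m)^p\Big)^{1/p}.
\]
Hence an enumeration is a Schauder basis of this space if and only if $\sum_lv_l(\one_A)$ is bounded, uniformly over ladders and initial segments $A$.
\end{theorem}

This may be compared with the description of the Haar multipliers of $L^1$ by their variation along chains, due to Semenov and Uksusov \cite{semenov}.

\subsection*{\it Guide to the proofs}
In \S\ref{S:prep} we show that a function in a multiresolution space is, on every cube, either a polynomial or exactly as rough as $\varphi$. At the exponent $r$ its roughness defines a martingale. In \S\ref{S:upper} a summation by parts shows that the rough part of $T_mf$ is created only where $m$ oscillates, and the martingale gives the upper bounds. Theorem \ref{greedy} is proved in \S\ref{S:greedy}, by enlarging a greedy set until $f$ has small oscillation along its boundary.

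For the lower bounds we must show that {\it every} oscillation of $m$ creates a singularity, whatever $m$ does at other scales. This is done in \S\ref{S:test} and applied in \S\ref{S:lower}. Theorems \ref{enum}, \ref{haar} and \ref{besov} are proved in \S\S\ref{S:enum}--\ref{S:besov}.

Two matters are not settled here. Outside the setting of Theorem \ref{haar} we have, for arbitrary $m$, only the two-sided bounds of Theorem \ref{mult}. We also do not treat $F^s_{p,q}$ with $\min\{p,q\}\le1$.

\section{Preparatory results}\label{S:prep}

\subsection{\it Norms and multiresolution spaces}
Constants may depend on the wavelets, on $d$ and on the exponents, and $\delta>0$ may change from line to line. Until \S\ref{S:besov} we have $1<p,q<\infty$, and $\|f\|$ is the norm in $F^s_{p,q}$. A {\it box} is a bounded open rectangle with sides parallel to the axes. We write $\av g{Q,t}=(|Q|^{-1}\int_Q|g|^t)^{1/t}$, and $\eta_I=\eta(2^k\cdot-\nu)$ for $I=2^{-k}(\nu+[0,1)^d)$.

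A sequence $b=(b_Q)_{Q\in\D}$ is identified with the step functions $b_k=\sum_{Q\in\D_k}b_Q\one_Q$, and
\[
\|b\|_{p,q}=\Big\|\Big(\sum_k|b_k|^q\Big)^{1/q}\Big\|_p .
\]
Let $b^*_Q$ be the maximum of $|b|$ over the cubes of the same level in a fixed dilate of $Q$. The Fefferman--Stein inequality for the Hardy--Littlewood operator $\cM$ gives $\|b^*\|_{p,q}\lc\|b\|_{p,q}$.

Let $\Phi=\varphi\otimes\dots\otimes\varphi$, and define $\tilde\Phi$ likewise. Let $V_k$ be the space of {\it all} sums $\sum_{I\in\D_k}c_I\Phi_I$, and let $\E_kf=\sum_{I\in\D_k}|I|^{-1}(\int f\tilde\Phi_I)\Phi_I$. Then $V_k\subset V_{k+1}$, and $\E_{k+1}-\E_k$ is the projection onto the wavelets of level $k$ with $\epsilon\neq0$. The restriction of $V_k$ to a bounded set has finite dimension. This gives the following {\it comparison principle}: if two seminorms on $V_k$ depend only on such a restriction, and the first vanishes whenever the second does, then the first is bounded by a multiple of the second.

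Let $N\ge1$ be the number of vanishing moments of $\tilde\psi$, and let $\Pi$ be the space of polynomials of degree less than $N$ in each variable. Then $\E_k$ reproduces $\Pi$. For $d=1$ the space $V_0$ contains no polynomial of degree $\ge N$, because its elements are orthogonal to the integer translates of $\tilde\psi$. Put
\[
\osc_Qg=\inf_{\pi\in\Pi}\av{g-\pi}{3Q,1},\qquad\osc_kg=\sum_{Q\in\D_k}(\osc_Qg)\one_Q .
\]

We use the characterization by oscillations \cite[\S3.5.1]{triebel2}: for $0<s<N$ and $f\in L^p$,
\begin{equation}\label{oscnorm}
\|f\|\approx\|f\|_p+\big\|(\ell(Q)^{-s}\osc_Qf)_Q\big\|_{p,q}.
\end{equation}
Likewise, $f\in L^t$ belongs to $B^s_{t,\infty}$ if and only if $2^{ks}\|\osc_kf\|_t$ is bounded. In both statements $3Q$ may be replaced by a larger dilate, and any $s>0$ is allowed if $\Pi$ is enlarged so as to contain the polynomials of degree at most $s$.

We also use the atomic estimate \cite[\S1.5.1]{triebel3}. If $s>0$ and the functions $\eta^{(I)}$ belong to a fixed finite subset of $C^\infty_c$, then
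\begin{equation}\label{atoms}
\Big\|\sum_Ib_I\,\ell(I)^s(\eta^{(I)})_I\Big\|\lc\|b\|_{p,q}.
\end{equation}
For duality, interpolation and embeddings we refer to \cite{triebel1}.

Fix $\kappa$ so large that the following holds for $I\in\D_l$. If a wavelet or scaling function of level $l-1$ or $l$ has its support or its cube meeting $3I$, then its cube and the support of the dual function lie in $\kappa I$. Given $f$, define $a=a(f)$ by
\[
a_I=\ell(I)^{-s}\inf_{\pi\in\Pi}\av{f-\pi}{\kappa I,1}\quad(I\notin\D_0),\qquad a_I=\av f{\kappa I,1}\quad(I\in\D_0).
\]
For $0<s<N$ and $\la$ attached to $I$ we then have
\begin{equation}\label{analysis}
|c_\la(f)|\lc\ell(I)^sa_I,\qquad\|a\|_{p,q}\lc\|f\|.
\end{equation}

\subsection{\it Local regularity}
The next two lemmas are close to known results on refinable functions; see \cite{cdr,hs,pr,vi}. We prove them in the uniform local form that we need.

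\begin{lemma}\label{sheaf}
Let $d=1$. Suppose that for each open interval $J$ we are given a subspace $\cS(J)$ of $L^1_{\rm loc}(\R)$ which contains the functions vanishing on $J$. Assume that

(i) $\cS(J)=\bigcap_\alpha\cS(J_\alpha)$ whenever $J=\bigcup_\alpha J_\alpha$;

(ii) if $g\in\cS(J)$, then $g(\cdot/2)\in\cS(2J)$ and $g(\cdot-n)\in\cS(J+n)$ for $n\in\Z$;

(iii) $\varphi\notin\cS(\R)$.

\noindent Then each $g\in V_k\cap\cS(J)$ agrees on $J$ with an element of $\Pi$.
\end{lemma}

\begin{proof}
For $c\in\C^\Z$ let $g_c=\sum c_n\varphi(\cdot-n)$. The condition $g_c\in\cS((0,2))$ is linear and involves finitely many $c_n$. Hence there are finitely many Laurent polynomials $R_i$ in the shift operator such that $g_c\in\cS((n,n+2))$ if and only if $(R_ic)_n=0$ for all $i$. By (iii) they generate a nonzero ideal. Let $R$ be a generator. Then
\[
G=V_0\cap\cS(\R)=\{g_c:Rc=0\}
\]
has finite dimension.

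The injective map $g\mapsto g(\cdot/2)$ preserves $G$, so it is a bijection of $G$. Thus $G$ is invariant under dyadic rational translations. Being closed, it is invariant under all translations and under distributional differentiation $D$. The dilation shows that $D$ is similar to $2D$ on $G$, so $D$ is nilpotent. Therefore $G\subset\Pi$.

Now let $g\in V_k\cap\cS(J)$ and $l\ge k$. Then $g(2^{-l}\cdot)=g_c\in\cS(2^lJ)$ for some $c$. Since $R$ belongs to the ideal, $(Rc)_n=0$ for all $n\in2^lJ$ at distance more than a fixed constant from the endpoints. A solution of this recurrence on an interval extends to a solution on $\Z$. So $g$ agrees with an element of $\Pi$ on $J$, except within distance $O(2^{-l})$ of the endpoints. Let $l\to\infty$.
\end{proof}

\begin{lemma}\label{rough}
Let $1\le t<\infty$. For $g\in V_k$, $I\in\D_k$ and $n\ge0$,
\begin{equation}\label{twosided}
\av{\osc_{k+n}g}{I,t}\lc2^{-n\sigma(t)}\osc_Ig\lc\av{\osc_{k+n}g}{3I,t}.
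\end{equation}
The function $\sigma$ takes values in $(0,N]$, is nonincreasing, and is concave in $1/t$. Moreover $\Phi\notin F^{\sigma(p)}_{p,q}$.
\end{lemma}

\begin{proof}
Let $w(n)=\|\osc_n\varphi\|_{L^t(\R)}>0$. We first prove \eqref{twosided} with $w(n)$ in place of $2^{-n\sigma(t)}$. By scaling we may take $I=[0,1)^d$.

Approximating each factor of $\Phi$ separately, and using that $\varphi$ is bounded, we get $\|\osc_n\Phi\|_t\lc w(n)$. On $3I$, a function $g\in V_0$ is an element of $\Pi$ plus a combination of boundedly many translates of $\Phi$ with coefficients $O(\osc_Ig)$. This gives the first inequality.

For each fixed $n$ the second inequality holds by the comparison principle. If it is not uniform in $n$, there are $n_i\to\infty$ and $g_i\in V_0$ with $\osc_Ig_i=1$ and $\av{\osc_{n_i}g_i}{3I,t}=o(w(n_i))$. Represent $g_i$ as above, and pass to a subsequence along which the coefficients converge. We obtain $h\in V_0$ with $\osc_Ih=1$ and
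\begin{equation}\label{tame}
\|\osc_{n_i}h\|_{L^t(K)}=o(w(n_i))
\end{equation}
for every compact $K$ in the interior of $3I$.

Let $\cS(J)$ consist of the functions of one variable that satisfy \eqref{tame} for all compact $K\subset J$. Since $\osc_{n+1}\lc\osc_n$, Lemma \ref{sheaf} applies. For $\chi\in C_c((-1,2)^{d-1})$ the slice $h_\chi=\int h(\cdot,x')\chi(x')dx'$ satisfies
\[
\osc_nh_\chi(x_1)\lc_\chi\int_{\operatorname{dist}(x',\supp\chi)\le d2^{-n}}\osc_nh(x_1,x')\,dx' .
\]
So $h_\chi\in\cS((-1,2))$, and it is a polynomial of degree less than $N$ there. Thus $\partial_1^Nh=0$ inside $3I$, and the same holds for the other variables. This contradicts $\osc_Ih=1$.

Now take $d=1$ and $g=\varphi$, and sum the $t$-th powers over $I\in\D_k$. This gives $w(k+n)\approx w(k)w(n)$, so $w(n)\approx2^{-n\sigma_0}$ for some $\sigma_0$ by Fekete's lemma. Since $w(n)\to0$, we have $\sigma_0>0$. For the $N$-th differences with step $h=2^{-n}/N$ we have
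\[
w(n)\gc\|\Delta_h^N\varphi\|_t\ge2^{-nN}\|\Delta^N_{1/N}\varphi\|_t,
\]
where the first inequality uses that $L^1$ and $L^\infty$ oscillations are comparable on $V_n$. Hence $\sigma_0\le N$.

Next apply Lemma \ref{sheaf} with $\cS(J)$ the functions that are polynomials on $J$, and take slices. We see that if $g\in V_k$ is a polynomial on a box, that polynomial is in $\Pi$. By the comparison principle, enlarging $\Pi$ changes $\osc_Qg$, $Q\in\D_k$, only by a bounded factor. The description of $B^s_{t,\infty}$ now gives $\sigma_0=\sigma(t)$. Monotonicity and concavity follow from H\"older's inequality. Finally, $\Phi\in F^{\sigma(p)}_{p,q}$ would imply $2^{n\sigma(p)}\|\osc_n\Phi\|_p\to0$ by dominated convergence, contrary to \eqref{twosided}.
\end{proof}

\subsection{\it Proof of Proposition \ref{ranges}}
We claim that, for $0<s<\min\{\sigma(p),\sigma(q)\}$ and coefficients with $|c_{(I,\epsilon)}|\le\ell(I)^sb_I$,
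\begin{equation}\label{synthesis}
\Big\|\sum_\la c_\la\psi_\la\Big\|\lc\|b\|_{p,q}.
\end{equation}
Let $g_l$ be the part of the sum of level $l$. Then $|g_l|\lc2^{-ls}b_l^*$, and $2^{ks}\osc_kg_l\lc2^{(k-l)s}\cM b^*_l$. This controls the $L^p$ norm in \eqref{oscnorm} and the terms with $k\le l$.

For the other terms choose $t>\max\{p,q\}$ with $\sigma(t)>s$. For $k=l+n>l$ we have $2^{ks}\osc_kg_l\lc b_l^*W_{l,n}$, where $W_{l,n}=2^{ns}\sum\osc_{l+n}\psi_\la$, summed over $\la$ of level $l$. By \eqref{twosided}, $\av{W_{l,n}}{I,t}\lc2^{-\delta n}$ for $I\in\D_l$. Thus
\[
\sum_l\int b_l^*W_{l,n}|h_l|\lc2^{-\delta n}\sum_l\int b_l^*(\cM|h_l|^{t'})^{1/t'}\lc2^{-\delta n}\|b\|_{p,q}\|(h_l)\|_{L^{p'}(\ell^{q'})},
\]
and \eqref{synthesis} follows by duality.

If $f\in C^\infty_c$, then $c_\la(f)=O(\ell(I)^N)$. By \eqref{synthesis}, $\E_kf\to f$ in $F^{s_1}_{p,p}$ for $0<s_1<\sigma(p)$, and hence in $F^s_{p,q}$ for all $s<\sigma(p)$. This proves density. The same facts for the dual system show that the $c_\la$ are continuous if $-s<\tilde\sigma(p')$.

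If some enumeration is a basis, then $\Phi\in F^s_{p,q}$, so $s<\sigma(p)$. Its coordinate functionals agree with the $c_\la$ on $C_c^\infty$, since $\E_kf\to f$. Therefore $\tilde\Phi\in F^{-s}_{p',q'}$ and $-s<\tilde\sigma(p')$.

In the last range of the proposition we have $\|T_m\|\lc\|m\|_\infty$. For $s>0$ this follows from \eqref{analysis} and \eqref{synthesis}, for $s<0$ by duality, and for $s=0$ by interpolation.\qed

\subsection{\it A martingale}
From now until \S\ref{S:besov} we assume \eqref{upper}, unless stated otherwise. Recall that $\sigma(r)=s$ and $p<r\le q$. By concavity, $\sigma(t)>s$ for $1\le t<r$. Fix a Banach limit $\LIM$, and for $g\in\bigcup_kV_k$ and $Q\in\D$ define
\[
\rho_Q(g)=\Big(\LIM_{n\to\infty}\,2^{nsr}\av{\osc_ng}{Q,r}^r\Big)^{1/r}.
\]
This is finite by \eqref{twosided}. It is a seminorm which depends only on $g|_{3Q}$ modulo $\Pi$. Since $\LIM$ is shift invariant, $\rho_Q$ scales like $\ell(Q)^{-s}\osc_Q$. We write $\rho_k(g)$ for the associated step functions.

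\begin{lemma}\label{mart}
Let $g\in V_k$, $Q\in\D_k$ and $n\ge0$. Then

(i) $\rho_Q(g)\lc2^{ks}\osc_Qg\lc\max\{\rho_{Q'}(g):Q'\in\D_k,\ Q'\subset3Q\}$;

(ii) $\av{\rho_{k+n}(g)}{Q,r}=\rho_Q(g)$;

(iii) $\av{\rho_{k+n}(g)}{Q,t}\lc2^{-\delta n}\rho_Q(g)$ for $0<t<r$, with $\delta=\delta(t)>0$.
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{twosided} with $t=r$, and (ii) from the linearity of $\LIM$. In (iii) we may assume $t\ge1$ and $Q=[0,1)^d$. By (i) and \eqref{twosided} the left side is $\lc2^{-n(\sigma(t)-s)}\osc_Qg$. By (ii) it does not change if we add to $g$ any $h\in V_0$ with $\rho_Q(h)=0$. The infimum of $\osc_Q(g+h)$ over these $h$ is $\lc\rho_Q(g)$ by the comparison principle.
\end{proof}

Thus $\rho_k(g)^r$ is a martingale whose moments of order less than one decay exponentially. As for the random matrix products studied by Kesten \cite{kesten}, this leads to tails of exact power order.

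\section{Upper bounds}\label{S:upper}

\subsection{\it Reduction to a positive operator}
For $l\le k$ let $M_{l,k}=2^{-ls}\sum_{J\in\D_l}\rho_k(\Phi_J)$. By Lemma \ref{mart} we have $M_{l,l}\lc1$ and, on each $Q\in\D_k$,
\begin{equation}\label{M}
\av{M_{l,k+n}}{Q,r}\le M_{l,k},\qquad\av{M_{l,k+n}}{Q,t}\lc2^{-\delta n}M_{l,k}\quad(0<t<r).
\end{equation}
Define $(\cY b)_k=\sum_{l\le k}b_lM_{l,k}$, and let $\cY_n$ be the part of $\cY$ with $k-l=n$. Then
\begin{equation}\label{Yn}
\|\cY_nb\|_{r,r}\lc\|b\|_{r,r},\qquad\|\cY_nb\|_{t,t}\lc2^{-\delta n}\|b\|_{t,t}\quad(1\le t<r).
\end{equation}
In particular
\begin{equation}\label{Ypp}
\|\cY b\|_{p,q}\le\|\cY b\|_{p,p}\lc\|b\|_{p,p}.
\end{equation}

For $I\in\D_l$, $l\ge1$, let $\Lambda(I)$ be the set of indices attached to cubes in $\kappa I$ of level $l-1$ or $l$. Put $\bar\om_I=\max_{\la,\mu\in\Lambda(I)}|m_\la-m_\mu|$, and $\bar\om_I=0$ for $I\in\D_0$.

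\begin{proposition}\label{reduction}
For $f$ in the span of $\W$ and $a=a(f)$,
\[
\|T_mf\|\lc\|m\|_\infty\|f\|+\|\cY(\bar\om a)\|_{p,q}.
\]
\end{proposition}

\begin{proof}
We have $|T_m\E_0f|\lc\|m\|_\infty a_0$ and $|T_m(\E_{l+1}-\E_l)f|\lc\|m\|_\infty2^{-ls}a_l$. This bounds $\|T_mf\|_p$, and gives
\[
2^{ks}\osc_kT_m(f-\E_kf)\lc\|m\|_\infty\sum_{n\ge0}2^{-ns}\cM a_{k+n}.
\]
Hence, by \eqref{oscnorm} and \eqref{analysis},
\begin{equation}\label{first}
\|T_mf\|\lc\|m\|_\infty\|f\|+\big\|(2^{ks}\osc_kT_m\E_kf)_k\big\|_{p,q}.
\end{equation}
By Lemma \ref{mart}(i) we may replace $2^{ks}\osc_k$ by $\rho_k$.

For arbitrary numbers $z_l$, summation by parts gives
\begin{multline}\label{parts}
T_m\E_k=z_k\E_k+(T_m-z_0)\E_0\\
+\sum_{l=1}^k\big\{(T_m-z_{l-1})(\E_l-\E_{l-1})+(z_{l-1}-z_l)\E_l\big\}.
\end{multline}
Fix $Q\in\D_k$, let $Q_l\in\D_l$ be its ancestors, and let $z_l$ be the value of $m$ at an index attached to $Q_l$. Apply the $l$-th term of the sum to $f$. On $3Q_l$, and modulo $\Pi$, the result is a combination of the $\Phi_J$, $J\in\D_l$, with coefficients $O(2^{-ls}\bar\om_{Q_l}a_{Q_l})$. Here we use $\E_lf=\pi+\E_l(f-\pi)$ for $\pi\in\Pi$. The first two terms are treated in the same way, with $\|m\|_\infty$ in place of $\bar\om$. Therefore
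\[
\rho_k(T_m\E_kf)\lc\|m\|_\infty(a_k+a_0M_{0,k})+(\cY(\bar\om a))_k .
\]
By \eqref{Ypp}, the sequence $(a_0M_{0,k})_k$ has norm $\lc\|a_0\|_p\lc\|f\|$.
\end{proof}

\subsection{\it Two lemmas}
We call $a:\D\to[0,\infty)$ a {\it $Q_0$-block} if it is supported on finitely many subcubes of $Q_0$ and $\sum_ka_k^q\le1$ everywhere.

\begin{lemma}\label{local}
Let $t>p$, and let $(Ha)_Q=\sum_{I\supset Q}h(I,Q)a_I$ with $h\ge0$. Suppose that $\|Ha\|_{t,q}\le B|Q_0|^{1/t}$ for all $Q_0\in\D$ and all $Q_0$-blocks $a$. Then $\|Ha\|_{p,q}\lc B\|a\|_{p,q}$ for all $a$.
\end{lemma}

\begin{proof}
We may assume that $B=1$ and that $a\ge0$ has finite support. Let $A_I=(\sum_{J\supset I}a_J^q)^{1/q}$, and let $a^i$ be the restriction of $a$ to $\{I:2^i<A_I\le2^{i+1}\}$. The maximal cubes with $A_I>2^i$ partition $\Omega_i=\{(\sum_ka_k^q)^{1/q}>2^i\}$, and on each of them $2^{-i-1}a^i$ is a block. So $G_i=(\sum_k(Ha^i)_k^q)^{1/q}$ vanishes off $\Omega_i$, and $\|G_i\|_t\lc2^i|\Omega_i|^{1/t}$. For $p<t_1<t$ it follows that
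\[
\Big|\Big\{\sum_iG_i>2^j\Big\}\Big|\le|\Omega_j|+2^{-jt}\Big\|\sum_{i<j}G_i\Big\|_t^t\lc\sum_{i\le j}2^{(i-j)t_1}|\Omega_i|.
\]
Multiply by $2^{jp}$ and sum over $j\in\Z$.
\end{proof}

\begin{lemma}\label{weak}
Let $b\ge0$ have finite support, and let $Y=\cY b$. Then for $\tau>0$,
\[
\tau^r\sum_{Q:Y_Q>\tau}|Q|\lc\mathcal E(b):=\sum_k\int b_kY_k^{r-1}.
\]
\end{lemma}

\begin{proof}
Fix $n$ so large that $\av{M_{l,k+n}}{Q,1}\le\frac14M_{l,k}$ in \eqref{M}. Since $\mathcal E$ is monotone, we may split $b$ into $n$ parts and assume that it lives on the levels in $L=\{i,i+n,i+2n,\dots\}$. Then $Y_k=0$ for $k<i$, and $Y_{k'}\le2^{nd}Y_k$ for $k\in L$ and $k\le k'<k+n$. So it suffices to count the cubes with level in $L$.

Write $Y_k=Y_k^-+b_kM_{k,k}$. For $k\in L$ and $Q\in\D_k$, Minkowski's inequality and \eqref{M} give
\[
\av{Y^-_{k+n}}{Q,r}\le Y_Q,\qquad\av{Y^-_{k+n}}{Q,1}\le Y_Q/4 .
\]
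Let $\Psi(y)=\min\{y,\tau\}^r$. By the first inequality, the mean of $\Psi(Y^-_{k+n})$ over $Q$ is at most $\Psi(Y_Q)$. If $\tau<Y_Q\le2\tau$, the second shows that this mean is at most $\tau^r/2=\Psi(Y_Q)-\tau^r/2$. Also $\Psi(Y_k)\le\Psi(Y_k^-)+Cb_kY_k^{r-1}$. Hence
\[
\int\Psi(Y_{k+n})\le\int\Psi(Y_k)-\frac{\tau^r}2|\{\tau<Y_k\le2\tau\}|+C\int b_{k+n}Y_{k+n}^{r-1}.
\]
Summing over $k\in L$ and using $Y_i^-=0$, we get $\tau^r\sum_{k\in L}|\{\tau<Y_k\le2\tau\}|\lc\mathcal E(b)$. Now replace $\tau$ by $2^j\tau$ and sum over $j\ge0$.
\end{proof}

\subsection{\it The upper bounds in Theorem \ref{mult}}
When $\gamma>0$ we put $u=1/\gamma$, so that $1/r=1/q+1/u$.

\begin{proposition}\label{model}
(i) Let $\gamma>0$. If $w$ is the indicator of a family of cubes, or if $w_I\ge0$ depends only on the level of $I$, then $\|\cY(wa)\|_{p,q}\lc[w^u]^{1/u}\|a\|_{p,q}$.

(ii) Let $\gamma=0$. If $w$ is an indicator, then $\|\cY(wa)\|_{p,q}\lc\log(1+[w])\|a\|_{p,q}$.
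\end{proposition}

\begin{proof}
Fix $t\in(p,r)$. By Lemma \ref{local} it suffices to estimate $\|Y\|_{t,q}$, where $Y=\cY(wa)$ and $a$ is a $Q_0$-block. We set $w=0$ on the cubes not contained in $Q_0$.

(i) Normalize so that $[w^u]\le1$. Then $\|w\|_{u,u}^u\le|Q_0|$ and $\|a\|^q_{q,q}\le|Q_0|$. For any $\varepsilon>0$,
\[
\mathcal E(wa)\lc_\varepsilon\sum_{n\ge0}2^{\varepsilon n}\sum_l\sum_{I\in\D_l}(w_Ia_I)^{r-1}\int_Iw_{l+n}a_{l+n}M_{l,l+n}^{r-1}.
\]
For $I\in\D_l$ with $I\subset Q_0$ put $w^{(n)}_I=\sup_Iw_{l+n}$ and $a_I^{(n)}=\av{a_{l+n}}{I,q}$, and let both be zero on all other cubes. Since $r<q$, we have $(r-1)q'<r$. So H\"older's inequality and \eqref{M} bound the last integral by $C2^{-\delta n}|I|w_I^{(n)}a_I^{(n)}$. A second application of H\"older's inequality gives
\[
\sum_I|I|\,w_I^{r-1}w_I^{(n)}a_I^{r-1}a^{(n)}_I\le\|w^{r-1}w^{(n)}\|_{\frac ur,\frac ur}\|a\|_{q,q}^{r-1}\|a^{(n)}\|_{q,q}\le\|w\|_{u,u}^r\|a\|_{q,q}^r .
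\]
In the last step we used $w^{r-1}w^{(n)}\le w^r$ if $w$ is an indicator, and $\|w^{(n)}\|_{u,u}\le\|w\|_{u,u}$ in the other case. Taking $\varepsilon<\delta$, we obtain $\mathcal E(wa)\lc|Q_0|$.

Lemma \ref{weak} and $t<r<q$ now imply
\[
\|Y\one_{Y>1}\|^t_{t,t}+\|Y\one_{Y\le1}\|_{q,q}^q\lc|Q_0|.
\]
As $Y$ lives on subcubes of $Q_0$, it follows that $\|Y\|_{t,q}\lc|Q_0|^{1/t}$.

(ii) We may assume $w\ne0$, so that $[w]\ge1$. Here $r=q$, $\|wa\|_{q,q}^q\le|Q_0|$ and $\|wa\|^t_{t,t}\le[w]|Q_0|$. The two estimates in \eqref{Yn} give
\[
\|\cY_n(wa)\|_{t,q}\lc|Q_0|^{1/t}\min\{1,2^{-\delta n}[w]^{1/t}\},
\]
and we sum over $n$.
\end{proof}

For $I\in\D_l$, $l\ge1$, the triangle inequality bounds $\bar\om_I$ by a constant times the largest $\om_J$ with $J\in\D_{l-1}$ meeting $\kappa I$. Hence $[\{\bar\om>C\tau\}]\lc K_m(\tau)$. Write $\bar\om=\int_0^\infty\one_{\{\bar\om>\tau\}}d\tau$ and apply Propositions \ref{reduction} and \ref{model}. This proves the upper bounds in (a) and (b) of Theorem \ref{mult}. In (c) we have $\bar\om_I=|\mu_l-\mu_{l-1}|$ on $\D_l$, and Proposition \ref{model} applies directly.

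\section{Convergence of thresholding}\label{S:greedy}

We prove Theorem \ref{greedy}. Let $x^*_n(f)$ be the decreasing rearrangement of the numbers $|x_\la(f)|$. We shall show that, throughout the conditional range,
\begin{align}
\|P_Af\|&\lc(\#A)^{1/p}\max_{\la\in A}|x_\la(f)|&&\text{for finite }A,\label{G1}\\
x_n^*(f)&\lc n^{-1/p}\|f\|&&\text{for }n\ge1,\label{G2}\\
\|P_Af\|&\lc\|f\|&&\text{for greedy }A.\label{G3}
\end{align}

\subsection{\it The case $s>0$}
Since $F^s_{p,p}\subset F^s_{p,q}$, inequality \eqref{G1} follows from \eqref{synthesis} with $q$ replaced by $p$.

Let $a=a(f)$. By \eqref{analysis}, $|x_\la(f)|\le C_1|I|^{1/p}a_I$ for $\la$ attached to $I$. For $\tau>0$ let $\cB=\{I:C_1|I|^{1/p}a_I\ge\tau\}$. As in \cite{te}, a geometric series gives
\[
\sum_{I\in\cB}\frac{\one_I}{|I|}\le2\sup_{I\in\cB}\frac{\one_I}{|I|}\lc\tau^{-p}\sup_ka_k^p .
\]
Integrating, we get $\#\cB\lc\tau^{-p}\|f\|^p$. This implies \eqref{G2}.

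Now let $A$ be greedy and $\tau=\min_A|x_\la(f)|$. We may assume $\tau>0$, since otherwise $P_Af=f$. Let $A'$ consist of the indices attached to cubes of $\cB$, together with the sets $\Lambda(I)$ for $I\in\cB\setminus\D_0$. Then $A\subset A'$ and $\#A'\lc\tau^{-p}\|f\|^p$.

For the multiplier $\one_{A'}$, the sequence $\bar\om$ vanishes on $\cB$, is at most $1$, and is supported on $O(\#A')$ cubes. Therefore
\[
\|\bar\om a\|_{p,p}^p\le\sum_{I:\,\bar\om_I\ne0}|I|a_I^p\lc\tau^p\#A'\lc\|f\|^p .
\]
Since $A'$ is finite, Proposition \ref{reduction} extends by continuity to all $f\in F^s_{p,q}$. With \eqref{Ypp} it gives $\|P_{A'}f\|\lc\|f\|$. Finally $|x_\la(f)|\le\tau$ on $A'\setminus A$, so $\|P_{A'\setminus A}f\|\lc\|f\|$ by \eqref{G1}. This proves \eqref{G3}.

\subsection{\it The case $s<0$}
We transfer \eqref{G1}--\eqref{G3} to the dual system in $F^{-s}_{p',q'}$, by the argument for bidemocratic bases in \cite{dkkt}. Let $f\in F^s_{p,q}$ and $g\in F^{-s}_{p',q'}$ have norm one, with normalized coefficients $x_\la$ and $y_\la$. Then $\langle P_Af,g\rangle=\sum_Ax_\la y_\la$.

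By \eqref{G2}, $\sum_A|x_\la|\lc(\#A)^{1/p'}$, which gives \eqref{G1} for the dual system. By \eqref{G1}, $\sum_A|y_\la|\lc(\#A)^{1/p}$, which gives \eqref{G2} for the dual system. If $A$ is greedy for $g$ and $B$ is greedy for $f$, both of cardinality $n$, then
\[
|\langle P_Af,g\rangle|\le|\langle P_Bf,g\rangle|+x_n^*\sum_{A\setminus B}|y_\la|+y_n^*\sum_{B\setminus A}|x_\la|\lc1 .
\]
This is \eqref{G3} for the dual system. Exchanging the roles of the two systems covers \eqref{lower}.

\subsection{\it Conclusion of the proof}
The last assertion of the theorem follows from \eqref{G1} and \eqref{G2}, and the case $n=0$ from \eqref{G3}. As $e_n$ decreases, we may assume $n\ge1$ and $2n\le\#A\le2n+1$.

Let $g$ be a combination of wavelets with indices in a set $B$ of size $n$, and put $h=f-g$ and $\tau=\min_A|x_\la(f)|$. On $A\setminus B$ we have $|x_\la(h)|\ge\tau$, so $\tau n^{1/p}\lc\|h\|$ by \eqref{G2}. The set $A_1=\{\la:|x_\la(h)|>\tau\}$ is contained in $A\cup B$ and is greedy for $h$. Now
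\[
f-P_Af=h-P_{A_1}h-P_{(A\cup B)\setminus A_1}h+P_{B\setminus A}f .
\]
By \eqref{G3} and \eqref{G1} this has norm $\lc\|h\|+\tau n^{1/p}\lc\|h\|$.\qed

\section{Test functions}\label{S:test}

Let $\Lambda^+$ be the set of indices with $\epsilon\ne0$. For a box $B$, let $Z_B$ be the space of finite combinations of the $\psi_\la$, $\la\in\Lambda^+$, which agree on $B$ with an element of $\Pi$.

\begin{lemma}\label{rigid}
There is $n_0\ge1$ with the following property. If $m:\Lambda^+\to\C$ is any function such that $T_mZ_B\subset Z_B$ for all boxes $B$, then $m$ is constant on the indices of level $\ge n_0$.
\end{lemma}

\begin{proof}
Polynomials in $T_m$ also preserve $Z_B$. Each element of $Z_B$ is a finite sum, so Lagrange interpolation shows that $P_A$ preserves every $Z_B$ if $A$ is a set of the form $\{m=c\}$.

Suppose that no $n_0$ exists. Then there are sets $A_i$ such that $P_{A_i}$ preserves every $Z_B$, and cubes $I_i$ of level $j_i\to\infty$ with $\om_{I_i}(\one_{A_i})=1$. Conjugate $P_{A_i}$ and $\E_0$ by the dilation and translation taking $I_i$ to $[0,1)^d$, and call the results $U_i$ and $E_i$. The $U_i$ are uniformly bounded on $L^2$. After passing to a subsequence, they converge in the weak operator topology to some $U$, and there are two fixed nonzero functions $h_0,h_1$ with $U_ih_0=0$ and $U_ih_1=h_1$. So $U$ is not a multiple of the identity.

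We claim that if $f\in L^2$ has compact support and agrees with an element of $\Pi$ on a box $B$, then so does $Uf$ on $B$. The kernel of $E_i$ is $O(2^{-j_id})$ and vanishes unless $|x-y|\lc2^{j_i}$. Hence $\|E_i\one_B\|_{2\to2}\to0$ and $\|E_if\|_2\to0$. For large $i$ define
\[
v_i=\sum_{n\ge0}(E_i\one_B)^nE_if,\qquad f_i=f-(1-\one_B)v_i .
\]
Then $f_i$ has compact support, $f_i=f$ on $B$, and $f_i\to f$ in $L^2$. Since $E_iv_i=v_i=E_if+E_i\one_Bv_i$, we also have $E_if_i=0$.

Let $B'$ be a box compactly contained in $B$. In the original coordinates, the approximations $\E_kf_i$ belong to $Z_{B'}$ for large $k$, because $\E_k$ is local and reproduces $\Pi$. Letting $k\to\infty$, we see that $U_if_i$ agrees with an element of $\Pi$ on $B'$, and hence on $B$. As $U_if_i\to Uf$ weakly, the claim follows.

If $f$ is supported in $\overline B$, the claim shows that $Uf$ is a polynomial on each of the $2d$ open half-spaces whose union is the complement of $\overline B$. Since $Uf\in L^2$, it vanishes there. Thus $U$ preserves $L^2(B)$ for every box. Up to a null set, the complement of a box is a countable disjoint union of boxes. So $U$ commutes with all $\one_B$, and is therefore multiplication by some $b\in L^\infty$. The claim with $f=\one_B$ shows that $b$ is a polynomial on every box. So $b$ is constant, a contradiction.
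\end{proof}

\begin{proposition}\label{test}
There are an integer $k_0\ge0$ and a finite set $\mathcal A\subset C^\infty_c$ with the following property. For every bounded $m$ and every $I\in\D_j$, $j\ge n_0$, there are $\eta\in\mathcal A$, a cube $Q_I\in\D_{j+k_0}$ at distance $O(2^{-j})$ from $I$, and $g_I\in V_{j+k_0}$, such that $f_I=2^{-js}\eta_I$ satisfies
\[
T_mf_I=g_I\ \text{ on }3Q_I,\qquad\rho_{Q_I}(g_I)\gc\om_I(m).
\]
\end{proposition}

\begin{proof}
Consider the triples $(B,g,\chi)$, where $B$ is a box, $g\in Z_B$, and $\chi\in C_c(B)$ is orthogonal to $\Pi$. Each defines a linear form $m\mapsto\int\chi\,T_mg$ which involves finitely many coordinates of $m$. If all these forms vanish at $m\in\C^{\Lambda^+}$, then $m$ is as in Lemma \ref{rigid}.

The space $\C^{\Lambda^+}$ is the algebraic dual of the space of finitely supported sequences. Hence each form $m\mapsto m_\la-m_\mu$, with $\la,\mu$ of level $\ge n_0$, is a finite linear combination of the forms above. So there is a finite set of triples, independent of $m$, such that
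\begin{equation}\label{triples}
\om_I(m)\lc\max_{(B,g,\chi)}\Big|\int\chi\,T_mg\Big|\qquad(I\in\D_{n_0},\ I\subset[0,1)^d).
\end{equation}

For each of these triples choose boxes with $\supp\chi\subset B_1\Subset B_2\Subset B_3\Subset B$. Fix $k=n_0+k_0$ so large that, for all of them:
\begin{itemize}
\item $g\in V_k$;
\item $5Q\subset B_2$ whenever $Q\in\D_k$ meets $B_1$;
\item $\supp\tilde\psi_\la\subset B_3$ whenever $\la$ has level $\ge k$ and $\supp\psi_\la$ meets $B_2$.
\end{itemize}
By Lemma \ref{mart}(i) and the comparison principle,
\begin{equation}\label{detect}
\Big|\int\chi h\Big|\lc\max\{\rho_Q(h):Q\in\D_k,\ 3Q\subset B_2\},\qquad h\in V_k .
\end{equation}
This applies to $h=T_mg$.

We now replace $g$ by a smooth function. Let $X$ be the space of smooth functions which are supported in a fixed bounded neighborhood of $\supp g$ and agree with an element of $\Pi$ on $B_3$. The mollifications of $g$ eventually belong to $X$. The space $\E_kX$ has finite dimension, so it is closed, and there is $f\in X$ with $\E_kf=g$. If $\la$ has level $\ge k$ and $\supp\psi_\la$ meets $B_2$, then $c_\la(f)=0$. Thus $T_mf=T_mg$ on $B_2$ for all bounded $m$. With \eqref{triples} and \eqref{detect}, this proves the proposition for the cubes in \eqref{triples}.

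A general $I\in\D_j$ is sent to one of these cubes by a map $x\mapsto2^{j-n_0}x-\nu$ with $\nu\in\Z^d$. This map identifies the wavelets of level $\ge j-n_0$ and $\epsilon\ne0$ with those indexed by $\Lambda^+$. Only the latter occur in the expansion of $f$, since $\E_0f=\E_0g=0$. So the general case follows by scaling.
\end{proof}

\section{Lower bounds}\label{S:lower}

As in \cite{su}, we combine test functions with random signs. Let $(F_\alpha)$ be a finite family in $C^\infty_c$. Since $\osc_Q$ is a seminorm, the mean of $\osc_Q(\sum\pm T_mF_\alpha)$ over all signs is at least $\max_\alpha\osc_QT_mF_\alpha$. By \eqref{oscnorm} and Minkowski's inequality,
\begin{equation}\label{random}
\Big\|\big(\ell(Q)^{-s}\max_\alpha\osc_QT_mF_\alpha\big)_Q\Big\|_{p,q}\lc\|T_m\|\max_\pm\Big\|\sum_\alpha\pm F_\alpha\Big\|.
\end{equation}

For the functions of Proposition \ref{test} with $\om_I\ne0$ put
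\[
Z_I(Q)=\big(\rho_Q(g_I)/\rho_{Q_I}(g_I)\big)^r\quad\text{for }Q\subset Q_I,
\]
and $Z_I(Q)=0$ otherwise. On the subcubes of $Q_I$ this is a nonnegative martingale starting at $1$, so it grows at most by the factor $2^d$ in one step. Lemma \ref{mart}(iii) gives
\begin{equation}\label{decay}
\sum_{\ell(Q)=2^{-n}\ell(Q_I)}|Q|\,Z_I(Q)^{1/r}\lc2^{-\delta n}|I|.
\end{equation}
From \eqref{random}, \eqref{atoms} and Lemma \ref{mart}(i) we get, for finitely supported $a\ge0$ on these cubes,
\begin{equation}\label{master}
\Big\|\big(\max_Ia_I\om_IZ_I(Q)^{1/r}\big)_Q\Big\|_{p,q}\lc\|T_m\|\,\|a\|_{p,q}.
\end{equation}
Each cube equals $Q_I$ for $O(1)$ cubes $I$. Moreover, for $\theta\ge0$ and $R\in\D$,
\begin{equation}\label{shift}
\sum_{I:\,Q_I\subset R}\theta_I|I|\lc[\theta]\,|R|.
\end{equation}

The levels below $n_0$ add at most $n_0$ to the Carleson constant of a family, and $\om_I\le2\|m\|_\infty\le2\|T_m\|$. So for (a) and (b) of Theorem \ref{mult} it suffices to consider a finite family $\cF\subset\{\om>\tau\}$ of cubes of level $\ge n_0$, with $[\cF]$ in place of $K_m(\tau)$. In (c) we may likewise restrict the sum to $n_0\le j\le n_1$.

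\subsection{\it The case $\gamma>0$}
In (a), let $Q_0$ be a cube at which $[\cF]$ is attained. Put $w=\tau$ on the cubes of $\cF$ contained in $Q_0$, and $w=0$ elsewhere. In (c), let $Q_0=[0,1)^d$. Put $w=\om$ on the subcubes of $Q_0$ with level in $[n_0,n_1]$, and $w=0$ elsewhere. In both cases we may assume $K=[w^u]>0$, and we must show $\|T_m\|\gc K^{1/u}$.

Let $\theta=w^u/K$, so that $[\theta]=1$ and $\sum\theta_I|I|=|Q_0|$. Below we consider only cubes with $\theta_I>0$. Take $a=\theta^{1/q}$. By H\"older's inequality $\|a\|_{p,q}\le|Q_0|^{1/p}$.

Let $\cS_I$ be the family of maximal cubes $S$ with $Z_I(S)\ge1/\theta_I$, and let $E_I$ be their union. For $S\in\cS_I$ we have $a_I\om_IZ_I(S)^{1/r}\ge w_I\theta_I^{-1/u}=K^{1/u}$. By \eqref{master} it remains to show that
\begin{equation}\label{union}
\Big|\bigcup_IE_I\Big|\gc|Q_0|.
\end{equation}

Stop the martingale $Z_I$ at $\cS_I$. The cubes not yet stopped after $n$ steps carry mass $\lc\theta_I^{-1/r'}2^{-\delta n}|I|$, by \eqref{decay}. Hence $\sum_{S\in\cS_I}Z_I(S)|S|=|Q_I|$. As $1\le\theta_IZ_I(S)\le2^d$, we get
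\[
|E_I|\approx\theta_I|I|,\qquad\sum_I|E_I|\approx|Q_0|.
\]
By the Cauchy--Schwarz inequality, \eqref{union} will follow from $\sum_{I,J}|E_I\cap E_J|\lc|Q_0|$. By symmetry we need only consider pairs with $Q_J\subset Q_I$.

Fix $I$. By \eqref{shift}, the cubes $J$ for which $Q_J$ lies in a member of $\cS_I$ contribute $O(|E_I|)$. For the other $J$, the martingale property gives $|E_I\cap Q_J|\le\theta_IZ_I(Q_J)|Q_J|$, so
\[
|E_I\cap E_J|\le|Q_J|\min\{\theta_IZ_I(Q_J),\theta_J\}\le|Q_J|\big(\theta_IZ_I(Q_J)\big)^{1/r}\theta_J^{1/r'}.
\]
Let $\bar\theta_j$ be the maximum of $\theta$ on $\D_j$. By \eqref{decay}, these pairs contribute at most a constant times
\[
\sum_{n\ge0}2^{-\delta n}\sum_j\sum_{I\in\D_j}|I|\,\theta_I^{1/r}\bar\theta_{j+n}^{1/r'}\lc|Q_0|.
\]
The last inequality holds in (a) because $\theta$ is constant on its support. In (c) it follows from H\"older's inequality, since $\sum_j\bar\theta_j=1$. This proves \eqref{union}.

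\subsection{\it The case $\gamma=0$}
We use the following observation. If $y\ge0$ has finite support and $[y]\lc1$, then
\begin{equation}\label{PZ}
\|y^{1/q}\|^p_{p,q}\gc\sum_Qy_Q|Q|.
\end{equation}
Indeed, $X=\sum y_Q\one_Q$ satisfies $\int X^2\le2[y]\int X$, and so $\int X^{p/q}\gc\int X$ by H\"older's inequality.

We may assume $[\cF]\ge2^d$. Let $n$ be the largest integer with $n2^{nd}\le[\cF]$, so that $n\approx\log(1+[\cF])$. For some residue class modulo $n$, the cubes of $\cF$ with level in that class have Carleson constant $K\ge2^{nd}$. Let it be attained at $Q_0$, and keep only the cubes of this class that lie in $Q_0$. Put $a_I=K^{-1/q}$ for these cubes, so that $\|a\|_{p,q}\le|Q_0|^{1/p}$, and let
\[
y_Q=\frac1{nK}\sum_{I:\ \ell(Q)>2^{-n}\ell(Q_I)}Z_I(Q).
\]
Because the levels are $n$-separated, the sum has $O(1)$ nonzero terms. The martingale property gives $\sum y_Q|Q|=K^{-1}\sum|Q_I|\approx|Q_0|$.

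We check that $[y]\lc1$. Given $R\in\D$, the cubes $I$ with $Q_I\subset R$ contribute $O(|R|)$ to $\sum_{Q\subset R}y_Q|Q|$, by \eqref{shift}. Only $O(1)$ other cubes $I$ contribute, each at most $2^{nd}|R|/K\le|R|$.

Since $r=q$, the sequence on the left of \eqref{master} is $\gc\tau(ny)^{1/q}$. So \eqref{PZ} gives $\|T_m\|\gc\tau n^{1/q}$. This completes the proof of Theorem \ref{mult}.\qed

\section{Projections and partial sums}\label{S:enum}

To prove Theorem \ref{enum} we may assume \eqref{upper}, by duality. For $m=\one_A$, the function $K_m(\tau)$ vanishes for $\tau\ge1$ and equals $K=[\{\om\neq0\}]$ for $\tau<1$. We claim that
\begin{equation}\label{tree}
[\partial A]\le K\lc1+[\partial A].
\end{equation}
The first inequality is clear. For the second, fix $Q_0$. The cubes $I\subset Q_0$ with $3I\not\subset Q_0$ have total measure $O(|Q_0|)$.

Let $3I\subset Q_0$ and $\om_I\ne0$. We show that there is $J\in\partial A$, with $J\subset Q_0$ and $\ell(J)\ge\ell(I)$, such that the closure of $3I$ meets a face of a child of $J$. This is clear if one of the $3^d$ cubes that make up $3I$ belongs to $\partial A$. Otherwise two of them touch, one with all its indices in $A$ and the other with none. On the path joining them in the dyadic tree there must be a cube $J\in\partial A$ together with one of its children. This child contains exactly one of the two cubes, so $J$ is as required.

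For a given $J$, the cubes $I$ related to it in this way have total measure $O(|J|)$. This proves \eqref{tree}.

By Theorem \ref{mult} and \eqref{tree}, a family of projections $P_A$ is uniformly bounded if and only if the numbers $[\partial A]$ are bounded. This gives (a). It also gives (b), because the span of $\W$ is dense and the partial sum operators are the projections onto the initial segments.\qed

\section{Haar multipliers on the line}\label{S:haar}

We prove Theorem \ref{haar}. Here $N=1$ and $r=1/s$. Let $J_xg$ denote the jump of $g$ at $x$. For $g\in V_k$ and $Q\in\D_k$, the quantity $\osc_Qg$ is comparable to the sum of $|J_xg|$ over the two endpoints $x$ of $Q$. We call $Q$ {\it bad} if $\Gamma_Q(m)>\tau$, and {\it good} otherwise. If $Q$ is bad, so are all smaller dyadic intervals with the same left endpoint.

\subsection{\it Sufficiency}
In this subsection constants may depend on $m$ and $\tau$. Let $x\in2^{-k}\Z$. In \eqref{parts} let $z_l$ be the value of $m$ at an index of level $l$ whose Haar function jumps at $x$, or $0$ if there is none. With $a=a(f)$ we obtain
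\[
2^{ks}|J_x(T_m\E_kf)|\lc a_k(x)+2^{ks}a_0(x)\one_\Z(x)+(Ha)_{[x,x+2^{-k})},
\]
where
\[
(Ha)_{[x,x+2^{-k})}=\sum_{l=1}^k2^{(k-l)s}\om_{x,l}\,a_l(x).
\]
Since $sp<1$, the middle term defines a sequence with $\|\cdot\|_{p,p}\lc\|a_0\|_p$. Fix $t\in(p,r)$. By \eqref{first} and Lemma \ref{local}, it suffices to show $\|Y\|_{t,q}\lc|Q_0|^{1/t}$ when $Y=Ha$ and $a$ is a $Q_0$-block.

We use Hardy's inequality with weights \cite{mu}: for $\xi_i,\zeta_l\ge0$, the triangular matrix $(\xi_i\zeta_l)_{l\le i\le k}$ has norm on $\ell^q$ comparable to
\[
\max_{j\le k}\Big(\sum_{i=j}^k\xi_i^q\Big)^{1/q}\Big(\sum_{l\le j}\zeta_l^{q'}\Big)^{1/q'}.
\]
We have
\[
2^{-i/q}Y_{[x,x+2^{-i})}=2^{i\gamma}\sum_{l\le i}2^{-l\gamma}\om_{x,l}\cdot2^{-l/q}a_l(x),
\]
and only the $l$ with $x\in2^{-l}\Z$ occur. Apply Hardy's inequality to the good intervals with left endpoint $x$, and sum over $x$. This gives
\begin{equation}\label{good}
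\sum_{Q\ \rm good}|Q|Y_Q^q\lc\|a\|_{q,q}^q\le|Q_0|.
\end{equation}

Let $R_x$ be the largest bad interval in $Q_0$ with left endpoint $x$, if there is one. If $[x,x+2|R_x|)$ is a dyadic subinterval of $Q_0$, then it is good, and we let $y_x$ be the value of $Y$ there. Otherwise let $y_x=0$. Since $a\le1$ and $m$ is bounded, $Y_Q\lc(|R_x|/|Q|)^s(1+y_x)$ for the intervals $Q\subset R_x$ with left endpoint $x$. As $st<1$ and $t<q$,
\[
\sum_{Q\ \rm bad}|Q|Y_Q^t\lc\sum_x|R_x|(1+y_x^q)\lc|Q_0|,
\]
by the Carleson hypothesis and \eqref{good}. Together with \eqref{good} this gives $\|Y\|_{t,q}\lc|Q_0|^{1/t}$.

\subsection{\it Necessity}
Let $T_m$ be bounded, so that $m$ is bounded. Suppose that the bad intervals have infinite Carleson constant. We show that then $\tau\lc\|T_m\|$, which proves the theorem.

Let $Q_x=[x,x+2^{-k_x})$ be the largest bad interval with left endpoint $x$, if there is one. The Carleson constant of the bad intervals is at most $2+2[\{Q_x\}]$, so $[\{Q_x\}]=\infty$. Adding one interval to a family raises its Carleson constant by at most $1$. Hence some finite subfamily of $\{Q_x\}$ has Carleson constant in $[2,3]$, attained at an interval $Q_0$. Keep only its members with $x$ in the interior of $Q_0$. Then $|Q_0|\le\sum_x|Q_x|\le3|Q_0|$.

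If $\om_{x,l}=|m_\la-m_\mu|\ne0$, with $\la,\mu$ as in the definition of $\om_{x,l}$, consider
\[
g=\frac{\psi_\la}{J_x\psi_\la}-\frac{\psi_\mu}{J_x\psi_\mu}.
\]
This function is constant on $U=(x-2^{-l-1},x+2^{-l-1})$. Choose $f_{x,l}\in C_c^\infty$ with $f_{x,l}=g$ on $U$ and $\E_{l+1}f_{x,l}=g$. We can take $f_{x,l}=\eta_{[x,x+2^{-l})}$ with $\eta$ in a fixed finite set. On $U$ we have $T_mf_{x,l}=T_mg$, which is constant on each side of $x$ and has jump $m_\la-m_\mu$.

Let $j_x$ attain the maximum in $\Gamma_{Q_x}(m)$, and put $S_x=\sum_{i=j_x}^{k_x}2^{i\gamma q}$. By duality in $\ell^q$ there are numbers $\alpha_{x,l}$, indexed by the $l\le j_x$ with $\om_{x,l}\ne0$, such that $\sum_l|\alpha_{x,l}|^q=|Q_x|$ and
\[
F_x=\sum_l2^{-l\gamma}\alpha_{x,l}f_{x,l}\quad\text{satisfies}\quad|J_xT_mF_x|\ge\tau\,(|Q_x|/S_x)^{1/q}.
\]
The intervals $[x,x+2^{-l})$ that occur here are distinct dyadic subintervals of $Q_0$. So \eqref{atoms} and H\"older's inequality give $\|\sum\pm F_x\|\lc|Q_0|^{1/p}$.

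For $Q=[x,x+2^{-i-2})$ with $j_x\le i\le k_x$, define $y_Q$ by $y_Q|Q|=2^{i\gamma q}|Q_x|/S_x$. Put $y_Q=0$ for all other $Q$. For the former intervals, $T_mF_x$ is constant on the parts of $3Q$ on either side of $x$, so
\[
|Q|^{-s}\osc_QT_mF_x\gc\tau\,y_Q^{1/q}.
\]
Also $\sum y_Q|Q|=\sum|Q_x|\ge|Q_0|$, and for $R\in\D$,
\[
\sum_{Q\subset R}y_Q|Q|\le\sum_{x\in R,\ |Q_x|\le4|R|}|Q_x|\le12|R|.
\]
Now \eqref{PZ} and \eqref{random} give $\tau\lc\|T_m\|$.\qed

\section{The case $s=d/p-d$}\label{S:besov}

We prove Theorem \ref{besov}. Let $\frac d{d+1}<p\le1$ and $s=d/p-d$, and let $\|\cdot\|$ be a $p$-norm on $B^s_{p,p}$. By \cite{gsu-besov} the Haar system, suitably enumerated, is a basis of this space. So only the norm equivalence needs proof.

Suppose that $g\in V_k$ is supported in a ball of radius $O(2^{-k})$, that $|g|\lc2^{kd}$, and that $\int g=0$ if $k\ge1$. Then
\begin{equation}\label{step}
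\|g\|\lc1 .
\end{equation}
Indeed, for the local means $L_i$ of \cite[\S2.1]{gsu-besov}, cancellation gives $2^{is}\|L_ig\|_p\lc2^{i-k}$ if $i\le k$. If $i>k$, then $L_ig$ is $O(2^{kd})$ and lives on a set of measure $O(2^{-k(d-1)-i})$, so $2^{is}\|L_ig\|_p\lc2^{(i-k)(s-1/p)}$.

For a ladder $(I_l,I'_l)_{j\le l\le k}$ consider the dipoles $g_l=2^{ld}(\one_{I_l}-\one_{I'_l})$.

\subsection{\it The upper bound}
Assume that the right side in the theorem is at most $1$. Any two cubes $I_k,I_k'\in\D_k$ with a common face are the last pair of a ladder in which either $j=0$, or $I_j$ and $I_j'$ have the same parent. Then $\E_lg_k=g_l$ for $j\le l\le k$, and $\E_lg_k=0$ for $l<j$.

Apply \eqref{parts} to $g_k$, with $z_l$ a value of $m$ at the ancestor of $I_k$ of level $l$. By \eqref{step}, the term with index $l>j$ has norm $\lc v_{l-1}(m)$. The remaining terms contribute $O(\|m\|_\infty)$. So $\|T_mg_k\|\lc1$ for every dipole.

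By the atomic decomposition \cite[\S1.5.1]{triebel3}, each $f\in B^s_{p,p}$ is a sum $\sum\alpha_Jb_J$ with $\sum|\alpha_J|^p\lc\|f\|^p$. Here, for $J\in\D_k$, the atom $b=b_J$ is supported in a fixed dilate of $J$, satisfies $|b|+2^{-k}|\nabla b|\lc2^{kd}$, and has integral zero if $k\ge1$. It suffices to show $\|T_mb\|\lc1$.

The function $\E_kb$ is a bounded combination of $O(1)$ dipoles, or of indicators of unit cubes if $k=0$. For $l\ge k$, the function $(\E_{l+1}-\E_l)b$ is a combination of $O(2^{(l-k)d})$ functions $2^{ld}\psi_\la$ with coefficients $O(2^{(k-l)(d+1)})$. Hence
\[
\|T_mb\|^p\lc1+\sum_{l\ge k}2^{(l-k)(d-p(d+1))}\lc1 .
\]

\subsection{\it The lower bound}
Fix a ladder and let $G=T_mg_k$, so that $\|G\|\lc\|T_m\|$. This function is a combination of Haar functions attached to $I_k$, $I_k'$ and their ancestors. For $j\le l\le k$ it is therefore constant on each cube of $\D_l$ other than $I_l,I'_l$. Put
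\[
\beta_l=\Big|\int_{I_l\cup I_l'}G\Big|+\max_{Q\in\D_l\setminus\{I_l,I'_l\}}\Big|\int_QG\Big|.
\]
Each of these integrals has the form $\int G\eta_J$, with $J\in\D_l$ and $\eta$ in a fixed finite subset of $C_c^\infty$. For the first one, take a function which equals $1$ on $I_l\cup I'_l$ and has integral zero over the other cubes of $\D_l$.

If $G=\sum_iG_i$ is a Littlewood--Paley decomposition, then
\[
\Big|\int G\eta_J\Big|\lc\sum_i2^{-d|i-l|}2^{-id}\|G_i\|_\infty\lc\sum_i2^{-d|i-l|}2^{is}\|G_i\|_p
\]
by Bernstein's inequality. Thus $\sum_l\beta_l^p\lc\|G\|^p$.

Let $\xi_l=\int_{I_l}G$. Let $j\le l<k$, let $\la$ be attached to $I_l$, and let $\pm1$ be the value of $\psi_\la$ on $I_{l+1}$. Then
\[
\pm m_\la=\int G\psi_\la=\pm\xi_{l+1}+O(\beta_{l+1}).
\]
In the same way, for $\la$ attached to $I'_l$,
\[
m_\la=-\int_{I'_{l+1}}G+O(\beta_{l+1})=\xi_{l+1}+O(\beta_{l+1}).
\]
Also $\xi_l=\xi_{l+1}+O(\beta_{l+1})$. So $v_l(m)\lc\beta_{l+1}+\beta_{l+2}$ for $l\le k-2$. Since $v_{k-1}(m)\le2\|m\|_\infty\le2\|T_m\|$, we conclude that $\sum_lv_l(m)^p\lc\|T_m\|^p$.\qed

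\begin{thebibliography}{99}

\bibitem{cdf} A. Cohen, I. Daubechies, J.-C. Feauveau, Biorthogonal bases of compactly supported wavelets. Comm. Pure Appl. Math. 45 (1992), 485--560.

\bibitem{cdr} A. Cohen, I. Daubechies, A. Ron, How smooth is the smoothest function in a given refinable space? Appl. Comput. Harmon. Anal. 3 (1996), 87--89.

\bibitem{cdpx} A. Cohen, R. DeVore, P. Petrushev, H. Xu, Nonlinear approximation and the space $BV(\R^2)$. Amer. J. Math. 121 (1999), 587--628.

\bibitem{dkkt} S. Dilworth, N. Kalton, D. Kutzarova, V. Temlyakov, The thresholding greedy algorithm, greedy bases, and duality. Constr. Approx. 19 (2003), 575--597.

\bibitem{gsu} G. Garrig\'os, A. Seeger, T. Ullrich, The Haar system as a Schauder basis in spaces of Hardy--Sobolev type. J. Fourier Anal. Appl. 24 (2018), 1319--1339.

\bibitem{gsu-besov} \bysame, Basis properties of the Haar system in limiting Besov spaces. arXiv:1901.09117.

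\bibitem{gsu-tl} \bysame, The Haar system in Triebel--Lizorkin spaces: endpoint results. arXiv:1907.03738.

\bibitem{gsu-mult} \bysame, A sufficient condition for Haar multipliers in Triebel--Lizorkin spaces. arXiv:2301.11906.

\bibitem{hs} D. Huang, Q. Sun, Affine similarity of refinable functions. Approx. Theory Appl. 15 (1999), 81--91.

\bibitem{kesten} H. Kesten, Random difference equations and renewal theory for products of random matrices. Acta Math. 131 (1973), 207--248.

\bibitem{kt} S. Konyagin, V. Temlyakov, A remark on greedy approximation in Banach spaces. East J. Approx. 5 (1999), 365--379.

\bibitem{mu} B. Muckenhoupt, Hardy's inequality with weights. Studia Math. 44 (1972), 31--38.

\bibitem{pr} V. Protasov, Fractal curves and wavelets. Izv. Math. 70 (2006), 975--1013.

\bibitem{su} A. Seeger, T. Ullrich, Haar projection numbers and failure of unconditional convergence in Sobolev spaces. Math. Z. 285 (2017), 91--119.

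\bibitem{sudet} \bysame, Lower bounds for Haar projections: deterministic examples. Constr. Approx. 46 (2017), 227--242. arXiv:1511.01470.

\bibitem{semenov} E. Semenov, S. Uksusov, Multipliers of the Haar series. Siberian Math. J. 53 (2012), 310--315.

\bibitem{sr} R. Srivastava, Orthogonal systems of spline wavelets as unconditional bases in Sobolev spaces. arXiv:2002.09980.

\bibitem{te} V. Temlyakov, The best $m$-term approximation and greedy algorithms. Adv. Comput. Math. 8 (1998), 249--265.

\bibitem{triebel1} H. Triebel, {\it Theory of function spaces.} Birkh\"auser, Basel, 1983.

\bibitem{triebel2} \bysame, {\it Theory of function spaces II.} Birkh\"auser, Basel, 1992.

\bibitem{triebel3} \bysame, {\it Theory of function spaces III.} Birkh\"auser, Basel, 2006.

\bibitem{triebel-bases} \bysame, {\it Bases in function spaces, sampling, discrepancy, numerical integration.} European Mathematical Society, Z\"urich, 2010.

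\bibitem{vi} L. Villemoes, Wavelet analysis of refinement equations. SIAM J. Math. Anal. 25 (1994), 1433--1460.

\end{thebibliography}

\end{document}
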